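# Murasugi sum preserves essentiality: a proof by covering spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Karimi, Kim, Kindred, Miller and Naylor proved that every generalized Murasugi sum of $\pi_1$-essential spanning solids in $S^4$ is $\pi_1$-essential. We give a short proof using covering spaces and van Kampen's theorem. It needs no minimal counterexample, no counting and no surgery on disks. It works in every dimension and for every connected gluing region, so it also removes their handlebody hypothesis.

## 1. Introduction

### Definitions

Manifolds are smooth, with corners allowed and rounded as usual. Let $n\ge 3$, and let $M\subset S^n$ be a compact hypersurface with boundary $K$. We do not assume that $M$ is orientable or connected. When $n=4$ and $K\neq\varnothing$, it is a *spanning solid*.

Let $X$ be $S^n$ cut open along $M$. Its boundary contains a copy of $K$. The regluing map $p\colon\partial X\to M$ restricts to a double covering $\partial X\setminus K\to M\setminus K$.

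We call $M$ **$\pi_1$-essential** if every loop $\gamma$ in $\partial X$ that is null-homotopic in $X$ satisfies:

- **(E1)** if $\gamma$ misses $K$, then $p\gamma$ is null-homotopic in $M$;
- **(E2)** $\gamma$ does not meet $K$ exactly once, transversely.

For $n=4$ this is [3, Definition 7.1]. That definition asks that $p\gamma$ be null-homotopic whenever $\gamma$ meets $K$ at most once. It is equivalent to ours because a loop crossing $K$ once projects to a one-sided loop in $M$, which is never null-homotopic.

Now write $S^n=B_0\cup_Q B_1$, where $B_0$ and $B_1$ are balls with common boundary $Q$. Suppose that:

- $U=M\cap Q$ is a compact codimension-zero submanifold of $Q$ with nonempty boundary;
- each $M_i=M\cap B_i$ is a hypersurface of $S^n$, with boundary $K_i$;
- the sets $A_i=U\cap K_i$ are codimension-zero submanifolds of $\partial U$ with

$$
A_0\cup A_1=\partial U,\qquad A_0\cap A_1=\partial A_0=\partial A_1. \tag{1}
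$$

We then call $M$ the **sum of $M_0$ and $M_1$ along $U$**. Write $V$ for the closure of $Q\setminus U$.

For $n=4$, this is the *Murasugi sum* of [3, Definition 2.7] when $U$ is a ball. It is the *generalized Murasugi sum* of [3, Definition 7.5] when $U$ and $V$ are both handlebodies.

> **Theorem.** Let $M\subset S^n$ be the sum of $M_0$ and $M_1$ along a connected region $U$. If $M_0$ and $M_1$ are $\pi_1$-essential, then so is $M$.

### Previous results

For $n=3$ and $U$ a disk, the theorem is due to Gabai [1] for orientable surfaces and to Ozawa [6, Lemma 3.4] in general. Kindred proved a quantitative refinement [4] and showed that the analogue for geometrically essential surfaces is false [5]. Ozbagci and Popescu-Pampu [7] introduced sums along general regions in all dimensions, and proved that they preserve pages of open books.

For $n=4$, the theorem was proved for ordinary and generalized Murasugi sums by Karimi, Kim, Kindred, Miller and Naylor [3, Theorems 7.3 and 7.6]. It is their main general theorem about Murasugi sum, and it is the result reproved here. Their separate results on arborescent surfaces and broken surface diagrams are not treated in this note.

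The proof in [3] adapts those in [6] and [4]. It takes an immersed compressing disk of lexicographically minimal complexity and cuts it along $V$. A count of markers on the boundary selects one piece, which is extended to a disk for one summand. A second minimal singular disk is then chosen in that summand. An outermost piece of the second disk guides a framed boundary compression of the first. The argument uses the hypothesis that $V$ is a handlebody.

### What is new

We read essentiality in the boundary of the universal cover of $X$. There it says that the regions cut out by the preimage of $K$ are simply connected, and that no region is adjacent to itself. This property survives a sum (Section 2), and the theorem follows by lifting a single loop (Section 3).

We never examine how a null-homotopy meets $V$. For this reason the topology of $V$, the dimension and orientability play no role. The only outside tools are elementary covering space theory, van Kampen's theorem, and the homotopy invariance of mod 2 intersection numbers.

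Two ingredients are borrowed. The decomposition of $X$ along $V$ is the one used in [3, 4, 6]. Assembling a covering space as a tree of covering spaces is a standard construction; see [8]. The word "pattern" below is taken from Johannson [2].

## 2. The gluing lemma

A **pattern** $(Y,K)$ is a manifold $Y$ together with a hypersurface $K$ that is closed as a subset. Both are without boundary, and they may be noncompact or disconnected. The components of $Y\setminus K$ are the **faces**. The pattern is **simple** if:

- **(S1)** every face is simply connected;
- **(S2)** at every point of $K$, the two local sides of $K$ lie in different faces.

Let $U,A_0,A_1$ be as in (1), with $U$ compact and connected. Suppose that $U$ is embedded with codimension zero in each of two disjoint patterns $(Y_i,K_i)$, with $U\cap K_i=A_i$. Their **sum** is the pattern

$$
Y=(Y_0\setminus\mathring U)\cup_{\partial U}(Y_1\setminus\mathring U),
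\qquad
K=(K_0\setminus\mathring A_0)\cup(K_1\setminus\mathring A_1).
$$

> **Lemma.** A sum of two simple patterns is simple.

*Proof.* The connected set $U\setminus A_i$ lies in a single face $F_i$ of $Y_i$. The other faces of $Y_i$ miss $U$; call them *ordinary*. Call the components of $F_i\setminus\mathring U$ *branches*, and call the components of $\mathring A_0$ and of $\mathring A_1$ *walls*. There are finitely many walls. The boundary of a branch of $F_i$ is a union of walls in $\mathring A_{1-i}$. These walls are closed subsets of $F_i$, because $\partial A_{1-i}\subset K_i$.

*Each branch $C$ has exactly one wall $w$.* It has at least one because $F_i$ is connected. If it had two, we could travel from one to the other through $C$ and return through $\mathring U$. This loop would have mod 2 intersection number $1$ with a wall, which is impossible in the simply connected manifold $F_i$.

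*In $Y$, the branch $C\subset F_i$ is attached along $w$ to an ordinary face of $Y_{1-i}$.* Indeed, in $Y_{1-i}$ the wall $w$ is part of $K_{1-i}$, and it has $\mathring U\subset F_{1-i}$ on one side. By (S2), the face on its other side is ordinary.

Hence the faces of $Y$ correspond bijectively to the ordinary faces $F$ of $Y_0$ and $Y_1$. The face $F^+$ corresponding to $F$ consists of $F$ with finitely many branches attached, each along its single wall.

To prove (S1), apply van Kampen's theorem to $F_i$ split along $w$. It shows that
$$
\pi_1(C)/\langle\!\langle \operatorname{im}\pi_1(w)\rangle\!\rangle
$$
is a quotient of $\pi_1(F_i)$, and so is trivial. By van Kampen's theorem again, attaching $C$ along $w$ to a simply connected manifold gives a simply connected manifold. Thus every $F^+$ is simply connected.

It suffices to check (S2) on the dense subset $(K_0\setminus U)\cup(K_1\setminus U)$ of $K$. At a point of $K_i\setminus U$, the two sides lie in different faces $F,F'$ of $Y_i$. At least one of these, say $F$, is ordinary, so that side lies in $F^+$. If $F'$ is also ordinary, the other side lies in $(F')^+\ne F^+$. If $F'=F_i$, the other side lies in a branch of $F_i$. That branch is attached to a face of $Y_{1-i}$, so it is not in $F^+$. ∎

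## 3. Proof of the theorem

Let $X_i$ be $S^n$ cut open along $M_i$. Let $\widetilde X_i$ be its universal cover, taken componentwise if $X_i$ is disconnected. Let $\widetilde K_i\subset\partial\widetilde X_i$ be the preimage of $K_i$.

**Step 1. The patterns $(\partial\widetilde X_i,\widetilde K_i)$ are simple.**

Every loop in $\partial\widetilde X_i$ projects to a loop that is null-homotopic in $X_i$. A face $F$ covers a component of the interior of $M_i$, so $\pi_1(F)\to\pi_1(M_i)$ is injective. By (E1) this map is also trivial, which gives (S1).

If a face lay on both sides of a point of $\widetilde K_i$, some loop would cross $\widetilde K_i$ exactly once. Its projection would violate (E2). This gives (S2).

**Step 2. A covering space of $X$.**

The hypersurface $V$ divides $X$ into two pieces $E_0$ and $E_1$, lying over $B_0$ and $B_1$. Since $M_i$ misses the interior of $B_{1-i}$, we have

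$$
X=E_0\cup_V E_1,\qquad X_i=E_i\cup_V B_{1-i}. \tag{2}
$$

The ball $B_{1-i}$ meets $\partial X_i$ in one copy of $U$, and this copy meets $K_i$ in $A_i$. So we pass from $X_0$ and $X_1$ to $X$ by deleting the two balls and gluing along $V$. On the boundary this operation is exactly the sum of Section 2, because $\partial M=(K_0\setminus\mathring A_0)\cup(K_1\setminus\mathring A_1)$.

Balls are simply connected, so the preimage of $B_{1-i}$ in $\widetilde X_i$ is a disjoint union of copies of $B_{1-i}$. Deleting them leaves a covering space of $E_i$, which we call a *block of type $i$*. In this block the preimage of $V$ is a disjoint union of copies of $V$, one for each deleted ball. Call these copies *ports*.

Start with a block of type $0$. To each of its ports glue a new block of type $1$ along one port, using the identity of $V$. To each port that is still free, glue a new block of type $0$, and continue in this way. The result $\widehat X$ is a tree of blocks. Every port has a cover of $E_0$ on one side and a cover of $E_1$ on the other, so the natural map $\widehat X\to X$ is a surjective covering.

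**Step 3. Lifting a loop.**

Let $\gamma$ be a loop in $\partial X$ that is null-homotopic in $X$. It lifts to a loop $\widehat\gamma$ in $\partial\widehat X$. By compactness, some finite subtree contains every block that $\widehat\gamma$ meets. Take the union of the blocks of this subtree, and put the deleted balls back on its free ports. Call the resulting manifold $Z$. The loop $\widehat\gamma$ lies in $\partial Z$ and misses the restored balls.

Build $Z$ one block at a time along the subtree. Each step sums the boundary obtained so far with a new copy of $(\partial\widetilde X_0,\widetilde K_0)$ or $(\partial\widetilde X_1,\widetilde K_1)$. The sum is taken along a copy of $U$ disjoint from those used earlier. By Step 1 and the Lemma, the resulting pattern $(\partial Z,L)$ is simple.

Near $\widehat\gamma$, the hypersurface $L$ is the preimage of $K$. By (S2), $\widehat\gamma$ cannot cross $L$ exactly once. This proves (E2).

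Suppose that $\gamma$ misses $K$. Then $\widehat\gamma$ lies in a face, so by (S1) it is null-homotopic in $\partial Z$. The maps
$$
\partial\widetilde X_i\longrightarrow\partial X_i\longrightarrow M_i\subset M
$$
agree on the copies of $\partial U$ along which we glued. They therefore define a map $\partial Z\to M$, and this map sends $\widehat\gamma$ to $p\gamma$. Hence $p\gamma$ is null-homotopic in $M$, which proves (E1). ∎

Taking $n=4$ and $U$ a ball or a handlebody gives Theorems 7.3 and 7.6 of [3].

## 4. Remarks

**Connectedness of $U$ cannot be dropped.** Let $n=4$, and take a solid torus in $Q$. Let $U$ consist of two disjoint lens-shaped thickenings of meridian disks, each meeting the boundary torus in a circle. Push one of the two remaining pieces of the solid torus into $B_0$ and the other into $B_1$. Each $M_i$ is then a 3-ball, so it is $\pi_1$-essential. Their sum $M$ is a solid torus. Its exterior is that of a circle in $S^4$, which is simply connected. So $M$ violates (E1).

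**Other ambient manifolds.** The proof applies unchanged to a sum $M\subset W_0\# W_1$ of hypersurfaces $M_i$ in closed manifolds $W_i$. In (2), replace $B_{1-i}$ by the ball removed from $W_i$ to form the connected sum.
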